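\documentclass{amsart}
\usepackage[tmargin=1in,lmargin=1.35in,rmargin=1.35in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NT}{\mathcal{N}(T)}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\glct}{glct}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
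\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divisor}{div}

\title[K\"ahler-Einstein metrics and solitons on Fano T-varieties]{K\"ahler-Einstein metrics and solitons on Fano T-varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14L30, 14J45 (Secondary)}
\keywords{K\"ahler-Einstein metric, K\"ahler-Ricci soliton, T-variety, log canonical threshold, stability threshold}

\begin{document}
\begin{abstract}
Consider a Fano variety of dimension $n$ with an action of an $r$-dimensional torus on which the Futaki character vanishes. We show that it is K\"ahler-Einstein if its quotient has global log canonical threshold greater than $\frac{n}{n+1}$, or stability threshold greater than $1+\frac{r(n-r)}{n+1}$. For manifolds the same bounds give a K\"ahler-Ricci soliton, with no condition on the Futaki character. For log Fano pairs both constants are optimal in every dimension and positive complexity. We also characterize the quotients over which all symmetric Fano T-varieties are K\"ahler-Einstein. This disproves a conjecture of S\"u\ss.
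\end{abstract}
\maketitle

\section{Introduction}
A Fano variety is K\"ahler-Einstein exactly when it is K-polystable \cite{LXZ}. This condition involves all degenerations of the variety, and it becomes more tractable in the presence of a torus action. Batyrev and Selivanova \cite{BS} found K\"ahler-Einstein metrics on symmetric toric Fano manifolds. Wang and Zhu \cite{WZ} removed the symmetry: every toric Fano manifold carries a K\"ahler-Ricci soliton, which is Einstein if the Futaki character vanishes. S\"u\ss{} \cite{Su} extended the first result to smaller tori by passing to a quotient. Here we do the same for the second result, and we determine how much the quotient is able to detect.

Let $(X,\Delta)$ be a complex log Fano pair of dimension $n$ with an effective action of a torus $T$ of dimension $r$. We write $c=n-r$ for the \emph{complexity} and assume $r,c\geq 1$. Let $M$ be the character lattice of $T$ and $\NT$ its normalizer in $\Aut(X,\Delta)$. The pair is \emph{symmetric} if $M^G=0$ for some finite subgroup $G\subset\NT$. In this case the Futaki character vanishes on $T$.

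The natural linearization of $-(K_X+\Delta)$ defines a GIT quotient $\pi:X\dashrightarrow Y$. If a prime divisor $F\subset X$ dominates a prime divisor $Z\subset Y$, we denote by $\mu(F)$ its multiplicity in $\pi^*Z$. We define a boundary $B=\sum_Z B_Z\cdot Z$ by
\begin{equation}\label{eq:B}
1-B_Z=\min_F\frac{1-\Delta_F}{\mu(F)},
\end{equation}
where $\Delta_F$ is the coefficient of $F$ in $\Delta$. For $\Delta=0$ the coefficients of $B$ are \emph{standard}, i.e.\ of the form $1-\frac1m$. The \emph{quotient} $(Y,B)$ is a log Fano pair of dimension $c$, on which $\NT$ acts.

Now let $\Delta=0$ and $M^G=0$, and assume in addition that
\begin{equation}\tag{$*$}\label{eq:star}
\text{the union of the $r$-dimensional orbits maps regularly onto the Chow quotient.}
\end{equation}
Then S\"u\ss{} \cite[Theorem~1.2]{Su} showed that the equivariant global log canonical threshold of $X$ is $\min\{1,\glct_G(Y,B)\}$. Hence Tian's criterion \cite{Tian} can be checked on the quotient. Cable \cite{Cab} applied this in complexity two. For manifolds of complexity one, Ilten and S\"u\ss{} \cite[Section~5]{IS} dropped the symmetry and obtained solitons. Our main result needs neither symmetry nor \eqref{eq:star}, and it holds in every complexity. It also provides a second criterion, in terms of the stability threshold $\delta_G$. Both thresholds are recalled in Section~\ref{sec:thresholds}.

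\begin{theorem}\label{thm:main}
Let $G\subset\NT$ be any finite subgroup. Assume that one of the following inequalities holds:
\begin{enumerate}
\item $\displaystyle\glct_G(Y,B)>\frac{n}{n+1}$,
\smallskip
\item $\displaystyle\delta_G(Y,B)>\frac{(r+1)(c+1)}{n+1}=1+\frac{rc}{n+1}$.
\end{enumerate}
Then $(X,\Delta)$ is K\"ahler-Einstein if and only if its Futaki character vanishes on $T$. If $X$ is smooth and $\Delta=0$, or if $G$ is trivial, then $(X,\Delta)$ admits a K\"ahler-Ricci soliton regardless of its Futaki character.
\end{theorem}

For $c=1$ each of the three conditions of \cite[Theorem~1.1]{Su} implies (i). Setting $r=0$ one finds Tian's criterion and the criterion $\delta_G>1$. The former is known to be sharp for singular varieties of large dimension \cite{LZ}. Our two bounds are sharp for all $r$ and $c$.

\begin{theorem}\label{thm:sharp}
Fix $r,c\geq1$ and one of the two inequalities of Theorem~\ref{thm:main}. There is a symmetric log Fano pair $(X,\Delta)$, with $T$ a maximal torus of $\Aut(X,\Delta)$, for which this inequality becomes an equality for $G=1$ and which admits no K\"ahler-Ricci soliton. In particular, it is not K\"ahler-Einstein.
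\end{theorem}

S\"u\ss{} conjectured in \cite{Su} that a symmetric log terminal Fano T-variety satisfying \eqref{eq:star} is K\"ahler-Einstein as soon as its quotient is. We determine exactly the quotients for which this conclusion holds. Let us say that $X$ \emph{lies over} $(Y,B,G)$ if its quotient is $(Y,B)$ and $G\subset \Aut(Y,B)$ is the image of a finite subgroup of $\NT$.

\begin{theorem}\label{thm:converse}
Let $(Y,B)$ be a log Fano pair of positive dimension with standard coefficients, and let $G\subset\Aut(Y,B)$ be finite. The following are equivalent:
\begin{enumerate}
\item $\glct_G(Y,B)\geq1$,
\item every log terminal Fano T-variety over $(Y,B,G)$ whose Futaki character vanishes on $T$ is K\"ahler-Einstein,
\item every symmetric log terminal Fano T-variety over $(Y,B,G)$ which satisfies \eqref{eq:star}, and for which $T$ is a maximal torus, is K-semistable.
\end{enumerate}
\end{theorem}

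Hence the conjecture fails over \emph{every} K\"ahler-Einstein Fano orbifold with global log canonical threshold less than one, for instance over $\PP^c$ and over every smooth cubic surface. Theorem~\ref{thm:main}(ii) may be seen as its corrected form.

Our set-up also removes \eqref{eq:star} from the formula of S\"u\ss. As in \cite{Cab}, the threshold on $X$ refers to divisors which are invariant under the group $GT$ generated by $G$ and $T$.

\begin{proposition}\label{prop:glct}
If $M^G=0$, then $\glct_{GT}(X,\Delta)=\min\{1,\glct_G(Y,B)\}$. Otherwise $\glct_{GT}(X,\Delta)\leq\frac12$.
\end{proposition}

So without symmetry Tian's criterion for the group $GT$ never applies, and we have to argue differently. We use the valuative criterion for K-stability. Invariant valuations on $X$ are described by valuations on the quotient, as in \cite{Li22,MW,Wang}. Their Futaki invariants are given by the weighted barycenter of an Okounkov body of $X$, while $(Y,B)$ sees only one slice of this body. The main new ingredient is a sharp comparison of the barycenter with this slice (Lemma~\ref{lem:convex}). Its constants turn out not to depend on the soliton vector.

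\begin{remark}
We do not claim that the constants are optimal for manifolds. The examples for Theorems~\ref{thm:sharp} and~\ref{thm:converse} are singular in general, and those for Theorem~\ref{thm:sharp} carry a boundary. The latter cannot always be avoided, since for $c=1$ and $\Delta=0$ the threshold $\glct_G(Y,B)$ never lies in $(\frac12,1)$.

The stability inequality behind Theorem~\ref{thm:main} is proved for all pairs and all $G$. The proviso in the last sentence of that theorem only reflects the existence results which we quote.
\end{remark}

\section{Thresholds and stability}\label{sec:thresholds}
A \emph{log Fano pair} $(X,\Delta)$ is a projective klt pair, with $\Delta$ an effective $\QQ$-divisor, such that $L_X=-(K_X+\Delta)$ is ample. We set $R_m=H^0(X,mL_X)$ and $R=\bigoplus_m R_m$, where $m$ runs through the multiples of a sufficiently divisible even number $m_0$. A section $0\neq s\in R_m$ defines the divisor $D_s=\frac1m\{s=0\}\in|L_X|_\QQ$.

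A \emph{divisorial valuation} is a valuation $w=\lambda\ord_E$, with $E$ a prime divisor over $X$ and $\lambda\in\QQ_{>0}$. Its log discrepancy is denoted by $A_{X,\Delta}(w)$. The trivial valuation has log discrepancy $0$. A basis $(s_i)$ of $R_m$ is \emph{compatible} with $w$ if every subspace $\{s\mid w(s)\geq t\}$ is spanned by some of the $s_i$. Using such bases one defines, see \cite{BJ},
\[
\tau(w)=\sup_{D\in|L_X|_\QQ}w(D),\qquad S(w)=\lim_{m\to\infty}\frac{1}{\dim R_m}\sum_i w(D_{s_i}).
\]
Both numbers are positive.

\begin{definition}
For a subgroup $G\subset\Aut(X,\Delta)$ we set
\begin{align*}
\glct_G(X,\Delta)&=\sup\{\lambda\mid (X,\Delta+\lambda D)\text{ is log canonical for all }D\in|L_X|_\QQ^G\},\\
\delta_G(X,\Delta)&=\inf\{A_{X,\Delta}(w)/S(w)\mid w\text{ divisorial and $G$-invariant}\},
\end{align*}
with $\inf\emptyset=\infty$, cf.\ \cite{BJ,Gol,Zh}. The trivial group is omitted from the notation.
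\end{definition}

If $G$ is finite and $w$ is $G$-invariant, then averaging a divisor over $G$ does not change its value under $w$. This gives
\begin{equation}\label{eq:average}
A_{X,\Delta}(w)\geq\glct_G(X,\Delta)\cdot\tau(w).
\end{equation}

Now let $T$ and $G\subset\NT$ be as in the introduction, and let $N$ be the lattice dual to $M$. We have weight decompositions $R_m=\bigoplus_{u\in M}R_{m,u}$. The limit distribution of the normalized weights $u/m$ is the Duistermaat-Heckman measure $\mathrm{DH}$. Its support is a rational polytope $P\subset M_\RR$, which contains $0$ in its interior (see Proposition~\ref{prop:quotient}). The \emph{soliton vector} is the unique minimizer $\xi\in N_\RR$ of $\int_Pe^{\langle u,\xi\rangle}\,d\mathrm{DH}$. It is $G$-invariant and characterized by
\begin{equation}\label{eq:xi}
\int_Pu\,e^{\langle u,\xi\rangle}\,d\mathrm{DH}=0.
\end{equation}
The Futaki character vanishes on $T$ if and only if $\xi=0$.

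A $T$-invariant divisorial valuation $w$ admits compatible bases of eigensections $s_i\in R_{m,u_i}$. Following \cite{HL} we put
\[
\beta_\xi(w)=A_{X,\Delta}(w)-\lim_{m\to\infty}
\frac{\sum_ie^{\langle u_i/m,\xi\rangle}\,w(D_{s_i})}{\sum_ie^{\langle u_i/m,\xi\rangle}}.
\]
For $\xi=0$ this is the invariant $A_{X,\Delta}(w)-S(w)$ of Fujita and Li, which is non-negative on K-semistable pairs \cite{Fuj,Li17}. The next statement collects the known existence results in the form that we need. On singular pairs, metrics are understood in the weak sense of \cite{BWN}.

\begin{theorem}\label{thm:existence}
Assume that $\beta_\xi(w)>0$ for every $GT$-invariant divisorial valuation $w$ which is non-trivial on $\CC(X)^T$. If $\xi=0$, then $(X,\Delta)$ is K\"ahler-Einstein. If $X$ is smooth and $\Delta=0$, or if $G$ is trivial, then $(X,\Delta)$ admits a K\"ahler-Ricci soliton.
\end{theorem}
\begin{proof}
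A non-trivial $GT$-equivariant special test configuration is induced by a $GT$-invariant divisorial valuation $w$. Its modified Futaki invariant is a positive multiple of $\beta_\xi(w)$, see \cite{Fuj,Li17,HL}. If $w$ is trivial on $\CC(X)^T$, then it comes from a one-parameter subgroup of $T$. In this case the configuration is a product, and $\beta_\xi(w)=0$ by \eqref{eq:xi}. Hence $(X,\Delta,\xi)$ is K-polystable with respect to $GT$-equivariant special test configurations. This implies the existence of a soliton by \cite{DS} for manifolds and by \cite{HL,BLXZ} for trivial $G$.

Let $\xi=0$. As $\beta_0\geq0$ on all invariant divisorial valuations, the pair is K-semistable by \cite[Theorem~1.2]{Zh}. Normal test configurations with vanishing Futaki invariant are then special \cite[Theorem~7]{LX}. So the pair is equivariantly K-polystable for the reductive group $GT$. It is K-polystable by \cite[Theorem~1.1]{Zh} and K\"ahler-Einstein by \cite{Li22,LXZ}.
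\end{proof}

\section{Torus quotients and invariant valuations}\label{sec:quotients}
That quotients inherit Fano type properties is known in several settings \cite{Fut,BGLM}. We need precise control of the discrepancies, and so we give the details.

Let $X$ be a normal variety. By a \emph{form of degree $m$} we mean a non-zero rational section $s$ of $(\bigwedge^n\mathcal T_X)^{\otimes m}$. It has a divisor on every normal birational model. For $w=\lambda\ord_E$ we put
\[
a_w(s)=\lambda\left(1-\tfrac1m\ord_E(s)\right),
\]
and $a_w(s)=0$ for trivial $w$. For a rational function $f$ we have $a_w(fs)=a_w(s)-\frac1mw(f)$. If $K_X+\Delta$ is $\QQ$-Cartier and $D_s=\frac1m\divisor(s)-\Delta$, then
\begin{equation}\label{eq:a}
a_w(s)=A_{X,\Delta}(w)-w(D_s),
\end{equation}
since both sides are the log discrepancy of $w$ for $(X,\frac1m\divisor(s))$. The non-zero elements of $R_m$ are the forms with $D_s\geq0$.

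Suppose that $T$ acts effectively on $X$. We choose rational functions $\chi^u$ of weight $u\in M$ with $\chi^{u+u'}=\chi^u\chi^{u'}$. They identify $X$ birationally with $V\times T$, where $V$ is any model of $\CC(X)^T$. A generator of $\bigwedge^rN$ defines an invariant form $\theta$ of degree one on $T$. The $T$-invariant forms on $X$ are exactly the products
\[
s=\bar s\otimes\theta^m,
\]
where $\bar s$ is a form on $V$. As $\theta$ spans the determinant of the tangent spaces to the general orbits, $\bar s$ does not depend on the choice of the $\chi^u$. For even $m$ the map $s\mapsto\bar s$ is $\NT$-equivariant.

For a valuation $v$ of $\CC(X)^T$ and $\zeta\in N_\QQ$ we define, as in \cite{Li22},
\[
w_{v,\zeta}\Big(\sum_uf_u\chi^u\Big)=\min_u\big(v(f_u)+\langle u,\zeta\rangle\big),\qquad f_u\in\CC(X)^T.
\]
The following lemma is a valuative version of the discrepancy computation in \cite[Section~5]{Su}.

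\begin{lemma}\label{lem:valuations}
The $T$-invariant valuations which are divisorial or trivial are exactly the $w=w_{v,\zeta}$ with $v$ divisorial or trivial. They satisfy $a_w(\bar s\otimes\theta^m)=a_v(\bar s)$.
\end{lemma}
\begin{proof}
On a sum of eigenfunctions of distinct weights an invariant valuation takes the minimum of its values on the summands. Moreover, the restriction of a divisorial valuation to a subfield is divisorial or trivial \cite[Lemma~4.1]{BHJ}. This gives one inclusion.

Conversely, let $v=\lambda\ord_Z$ with $\lambda\geq0$, and let $(\lambda,\zeta)\neq0$. After changing $V$ we may assume that $Z$ is the zero fiber of a smooth morphism $z:V\to\mathbf A^1$, and that $-K_V$ has a generator $\eta$. Then $w$ is a multiple of the order along the pullback of the toric divisor over $\mathbf A^1\times T$ with ray $\QQ_{\geq0}(\lambda,\zeta)$. The form $z\partial_z\otimes\theta$ vanishes to order one along every toric divisor. By smoothness of $z$ we get $a_w(z\eta\otimes\theta)=0=a_v(z\eta)$. Any form on $V$ is $\bar s=f\cdot(z\eta)^m$ for a rational function $f$, and then both sides of the claimed identity are $-v(f)/m$.
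\end{proof}

We return to a log Fano pair and its quotient $\pi:X^{ss}\to Y=\Proj R^T$.

\begin{proposition}\label{prop:quotient}\leavevmode
\begin{enumerate}
\item The origin is an interior point of $P$, and $\CC(Y)=\CC(X)^T$.
\item With $B$ as in \eqref{eq:B}, the pair $(Y,B)$ is log Fano, and $s\mapsto\bar s$ identifies $R_m^T$ with $H^0(Y,mL_Y)$, where $L_Y=-(K_Y+B)$.
\item For $w=w_{v,\zeta}$ there is a number $\sigma(w)\geq0$ such that
\[
A_{X,\Delta}(w)=A_{Y,B}(v)+\sigma(w),\qquad w(D_s)=v(D_{\bar s})+\sigma(w)
\]
for all $0\neq s\in R_m^T$. For every divisorial $v$ there is a $\zeta$ with $\sigma(w_{v,\zeta})=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(s_i)$ be a basis of eigensections of $R_{m_0}$, with weights $m_0u_i$. We may assume that it generates $R$, so $P=\conv(u_i)$. Fix $v$. By Lemma~\ref{lem:valuations} and \eqref{eq:a} we have
\begin{equation}\label{eq:twist}
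A_{X,\Delta}(w_{v,\zeta})-w_{v,\zeta}(D_{s_i})=b_i-\langle u_i,\zeta\rangle,
\end{equation}
with $b_i\in\QQ$ independent of $\zeta$, and $b_i=0$ for trivial $v$. The $s_i$ have no common zero, hence
\begin{equation}\label{eq:max}
A_{X,\Delta}(w_{v,\zeta})=\max_i\big(b_i-\langle u_i,\zeta\rangle\big).
\end{equation}
For trivial $v$ and $\zeta\neq0$ this is positive. So $0$ is interior to $P$. An invariant rational function is a quotient $s'/s$ of eigensections of equal degree and weight. Since $0$ is interior to $P$, there are $j\geq1$ and an eigensection $s''$ such that $s^js''$ is invariant. Expanding the fraction by $s^{j-1}s''$ proves (i).

The variety $Y$ is normal, and $R_m^T$ is the space of sections of a very ample line bundle on it. Let $mD_{\bar s}$ be the zero divisor of $s\in R_m^T$ on $Y$. The difference $B'=\frac1m\divisor(\bar s)-D_{\bar s}$ does not change if we replace $s$ by a power, or by another section of the same degree. Hence it is independent of $s$. It follows that $-(K_Y+B')$ is ample, with section ring $R^T$. Lemma~\ref{lem:valuations} and \eqref{eq:a} give
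\[
\sigma(w):=A_{X,\Delta}(w)-A_{Y,B'}(v)=w(D_s)-v(D_{\bar s}).
\]
Since $\min_sv(D_{\bar s})=0$, we have $\sigma(w)=\min_sw(D_s)\geq0$. In particular $\sigma(w)=0$ if the center of $w$ meets $X^{ss}$.

If $F\subset X$ dominates the prime divisor $Z\subset Y$, this reads
\[
1-\Delta_F=\mu(F)(1-B'_Z)+\sigma(\ord_F).
\]
As $\pi:X^{ss}\to Y$ is surjective, some such $F$ meets $X^{ss}$. Hence $B'=B$, and this divisor is effective.

Finally, let $v$ be divisorial. By (i) the function \eqref{eq:max} attains its minimum at some $\zeta\in N_\QQ$. There $0$ is a rational convex combination of those $u_i$ which realize the maximum, i.e.\ for which $w_{v,\zeta}(D_{s_i})=0$. A suitable monomial in these $s_i$ is invariant, so $\sigma(w_{v,\zeta})=0$. In particular $A_{Y,B}(v)>0$, and $(Y,B)$ is klt.
\end{proof}

\begin{remark}
In \cite{Su} the boundary \eqref{eq:B} is formed on the Chow quotient $Y'$, which maps birationally to $Y$. Under \eqref{eq:star} this makes no difference for the thresholds. Indeed, perturb the linearization by a small general character. The new semistable locus lies in $X^{ss}$, consists of $r$-dimensional orbits and has a projective quotient. So it maps onto $Y'$, and every prime divisor of $Y'$ is dominated by a divisor meeting $X^{ss}$. By the argument above, the pair on $Y'$ is the crepant pullback of $(Y,B)$.
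\end{remark}

\section{Convex bodies and barycenters}\label{sec:convex}
Let $\Omega\subset\RR^r\times\RR^c$ be a convex body, with coordinates $(u,x)$, and let $n=r+c$. We denote its projection to $\RR^r$ by $P$ and its slice over $u$ by $\Omega_u$. Fix $\xi\in\RR^r$. We write $\EE$ for the mean value with respect to the probability measure on $\Omega$ proportional to $e^{\langle u,\xi\rangle}\,du\,dx$.

\begin{lemma}\label{lem:convex}
Assume that $\EE[u]=0$. Let $\ell=\ell(x)$ be a non-zero linear form whose minimum on $\Omega_0$ is $0$. Denote by $\tau$ its maximum on $\Omega_0$ and by $S$ its Lebesgue mean value on $\Omega_0$. Then
\[
\EE[\ell]\leq\frac{n}{n+1}\,\tau\qquad\text{and}\qquad\EE[\ell]\leq\frac{(r+1)(c+1)}{n+1}\,S.
\]
\end{lemma}

For $\xi=0$ the first bound follows from the classical Minkowski-Radon inequality for chords through the centroid, and the estimate \eqref{eq:h} below goes back to Fradelizi \cite{Fra}. The second bound is a relative of Gr\"unbaum's inequality for sections \cite{MSZ}.

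\begin{proof}
The weighted barycenter $b$ is an interior point of $\Omega$ and lies in $\Omega_0$. So $\Omega_0$ has dimension $c$. The function $I(t)=\int_\Omega e^{t\langle u,\xi\rangle}\,du\,dx$ is convex, and $I'(1)=0$ by assumption. Hence
\begin{equation}\label{eq:I}
I(t)\geq I(1)\qquad\text{for all }t.
\end{equation}

We start with the first bound. Translating in the $x$-direction by a point of $\Omega_0$ at which $\ell$ vanishes, we may assume $0\in\Omega$. The function $\gamma(z)=\inf\{t>0\mid z\in t\Omega\}$ is convex on $\Omega$, with values in $[0,1]$. For $0<t\leq1$ the set $\{\gamma\leq t\}=t\Omega$ has probability $t^nI(t)/I(1)\geq t^n$. By Jensen's inequality
\[
\gamma(b)\leq\EE[\gamma]\leq\int_0^1(1-t^n)\,dt=\frac n{n+1}.
\]
Thus $\frac{n+1}nb\in\Omega_0$, and $\EE[\ell]=\ell(b)\leq\frac n{n+1}\tau$.

For the second bound we normalize the volume on $\RR^c$ by $\vol\Omega_0=1$. By the Brunn-Minkowski theorem $h(u)=(\vol\Omega_u)^{1/c}$ is concave on $P$. We claim that
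\begin{equation}\label{eq:h}
\kappa:=\frac{c+1}{n+1}\leq\EE[h]\leq1.
\end{equation}
The upper bound is Jensen's inequality. For $0<t\leq1$ and $u\in P$, concavity gives $h(tu)-1+t\geq t\,h(u)$. We restrict the following integral to $tP$, substitute and use \eqref{eq:I}:
\[
\int_P\big(h(u)-1+t\big)_+^c\,e^{\langle u,\xi\rangle}\,du
\;\geq\;t^{r+c}\int_Ph(u)^ce^{t\langle u,\xi\rangle}\,du\;\geq\;t^nI(1).
\]
We have $\int_0^1(h-1+t)_+^c\,dt\leq\frac{h^{c+1}}{c+1}$. So integration over $t$ yields $\frac{\EE[h]}{c+1}\geq\frac1{n+1}$, which proves \eqref{eq:h}.

Next consider the set of all $(u,\rho,y)$ such that
\[
\Omega_u\cap\{\ell\geq y\}\neq\emptyset\qquad\text{and}\qquad 0\leq\rho\leq\vol\big(\Omega_u\cap\{\ell\geq y\}\big)^{1/c}.
\]
It is convex, again by Brunn-Minkowski. For $u\in P$ and $0\leq\rho\leq h(u)$ let $q(u,\rho)$ be the largest $y$ for which $(u,\rho,y)$ lies in this set. Then $q$ is concave, and it is non-increasing in $\rho$. For $u$ interior to $P$, the part of $\Omega_u$ on which $\ell\geq q(u,t\,h(u))$ has relative volume $t^c$. Hence the mean value of $\ell$ on $\Omega_u$ is $\int_0^1q(u,t\,h(u))\,d(t^c)$.

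Put $q_0=q(0,\cdot)$. We apply Jensen's inequality for each fixed $t$, and then \eqref{eq:h}:
\[
\EE[\ell]=\int_0^1\EE\big[q(u,t\,h(u))\big]\,d(t^c)
\leq\int_0^1q_0\big(t\,\EE[h]\big)\,d(t^c)
\leq\kappa^{-c}\int_0^\kappa q_0(\rho)\,d(\rho^c).
\]
On the other hand $S=\int_0^1q_0(\rho)\,d(\rho^c)$. Since $q_0$ is concave and $q_0(1)=0$, the function $q_0(\rho)/(1-\rho)$ is non-decreasing. With respect to the measure $(1-\rho)\,d(\rho^c)$, its mean on $[0,\kappa]$ is therefore at most its mean on $[0,1]$. We conclude that
\[
\frac{\EE[\ell]}S\leq\kappa^{-c}\,\frac{\int_0^\kappa(1-\rho)\,d(\rho^c)}{\int_0^1(1-\rho)\,d(\rho^c)}
=c+1-c\kappa=\frac{(r+1)(c+1)}{n+1}.\qedhere
\]
\end{proof}

\section{Comparing a variety with its quotient}\label{sec:comparing}
Let $v=\ord_Z$, where $Z$ is a prime divisor on a projective resolution of $Y$. An admissible flag starting with $Z$ defines a surjective valuation $\nu:\CC(Y)^*\to\ZZ^c$ with one-dimensional leaves and with first component $v$, see \cite{LM}. We choose $s_0\in R_{m_0}^T$ such that $D_{\bar s_0}$ avoids the image of the point of the flag. Every eigensection $0\neq s\in R_{m,u}$ can be written as $s=f\chi^us_0^{m/m_0}$ with $f\in\CC(Y)$. We attach to it the point
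\[
p(s)=\tfrac1m\big(u,\nu(f)\big)\in M_\RR\times\RR^c.
\]
Let $\Omega$ be the closure of the set of all these points. This is the Okounkov body of $R$ for the valuation $\sum f_u\chi^u\mapsto\min_{\mathrm{lex}}(u,\nu(f_u))$ of $\CC(X)$, which has value group $\ZZ^n$ and one-dimensional leaves. By \cite{KK,LM} it is a convex body, the sections of degree $m$ give exactly $\dim R_m$ points, and these points equidistribute in $\Omega$ as $m\to\infty$.

In particular, the normalized Lebesgue measure of $\Omega$ projects to $\mathrm{DH}$. So \eqref{eq:xi} says that $\EE[u]=0$, in the notation of Section~\ref{sec:convex}. We write $x_1$ for the first coordinate of $\RR^c$.

\begin{lemma}\label{lem:barycenter}
On $\Omega_0$ the function $x_1$ has minimum $0$, maximum $\tau(v)$ and mean value $S(v)$, where the last two invariants refer to $(Y,B)$. For every $\zeta\in N_\QQ$ we have
\[
\beta_\xi(w_{v,\zeta})=A_{Y,B}(v)-\EE[x_1].
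\]
\end{lemma}
\begin{proof}
A rational interior point of $\Omega$ is a rational convex combination of points $p(s)$. By multiplying sections we see that it is itself of the form $p(s)$. Since $0$ is interior to $P$, such points are dense in $\Omega_0$. By Proposition~\ref{prop:quotient}(ii) the slice $\Omega_0$ is therefore the Okounkov body of $L_Y$. For invariant $s$ we have $x_1(p(s))=v(D_{\bar s})$, and the first claim follows.

Let $w=w_{v,\zeta}$. Proposition~\ref{prop:quotient}(iii) gives $A_{X,\Delta}(w)-w(D_{s_0})=A_{Y,B}(v)$. Hence an eigensection with $p(s)=(u,x)$ satisfies
\begin{equation}\label{eq:affine}
A_{X,\Delta}(w)-w(D_s)=A_{Y,B}(v)-x_1-\langle u,\zeta\rangle.
\end{equation}
A basis of eigensections with pairwise distinct points $p(s)$ is compatible with $w$. We take the weighted mean of \eqref{eq:affine} over such a basis and let $m\to\infty$. The last term disappears because $\EE[u]=0$.
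\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be a $GT$-invariant divisorial valuation which is non-trivial on $\CC(Y)$. After rescaling we have $w=w_{v,\zeta}$, where $v=\ord_Z$ is $G$-invariant. In case (i) we use \eqref{eq:average} and the first bound of Lemma~\ref{lem:convex} to get
\[
A_{Y,B}(v)>\frac n{n+1}\,\tau(v)\geq\EE[x_1].
\]
In case (ii) the second bound gives
\[
A_{Y,B}(v)>\frac{(r+1)(c+1)}{n+1}\,S(v)\geq\EE[x_1].
\]
In both cases $\beta_\xi(w)>0$ by Lemma~\ref{lem:barycenter}, and Theorem~\ref{thm:existence} applies. Conversely, a K\"ahler-Einstein pair is K-polystable \cite{Ber}, so its Futaki character vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glct}]
Assume $M^G=0$. A $GT$-invariant member of $|L_X|_\QQ$ is the divisor of an eigensection whose weight is fixed by $G$, hence zero. Thus $D_s\mapsto D_{\bar s}$ is a bijection from $|L_X|_\QQ^{GT}$ to $|L_Y|^G_\QQ$. By equivariant resolution, log canonicity of $(X,\Delta+\lambda D_s)$ can be tested on the valuations $w=w_{v,\zeta}$. For these we have
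\[
A_{X,\Delta}(w)-\lambda w(D_s)=A_{Y,B}(v)-\lambda v(D_{\bar s})+(1-\lambda)\sigma(w).
\]
For $\lambda\leq1$ it follows from Proposition~\ref{prop:quotient}(iii) that $(X,\Delta+\lambda D_s)$ is log canonical if and only if $(Y,B+\lambda D_{\bar s})$ is. For $\lambda>1$ we take $v$ trivial and $\zeta\neq0$. Then $\sigma(w)=A_{X,\Delta}(w)>0$, and the expression is negative.

If $M^G\neq0$, choose $0\neq\zeta\in N^G$ with $\max_P\zeta\geq-\min_P\zeta$, and let $w=w_{v,\zeta}$ with $v$ trivial. This valuation is $G$-invariant. By \eqref{eq:twist} and \eqref{eq:max} some eigensection satisfies $w(D_s)\geq2A_{X,\Delta}(w)$. It remains to average $D_s$ over $G$.
\end{proof}

\section{Varieties with a prescribed quotient}\label{sec:construction}
Let $(Y,B)$ be a log Fano pair of dimension $c\geq1$, and let $G\subset\Aut(Y,B)$ be finite. We fix integers $r,d\geq1$ such that
\begin{itemize}
\item[(a)] $dB$ is integral, or
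\item[(b)] $d=1$ and $B$ has standard coefficients.
\end{itemize}
Let $Q_j=H^0(Y,\lfloor jdL_Y\rfloor)$. Its non-zero elements are the forms $g$ of degree $jd$ with $D_g\geq0$. The ring $Q=\bigoplus_{j\geq0}Q_j$ is a finitely generated normal domain with a natural $G$-action, and $\Proj Q=Y$, see \cite{Dem}. Given a $G$-invariant element $0\neq f\in Q_{r+1}$, we set $D=D_f\in|L_Y|_\QQ$ and
\[
X=\Proj\cR,\qquad\cR=Q[y_0,\dots,y_r]/(y_0\cdots y_r-f),\qquad\deg y_i=1.
\]
The torus $T=\{t\in(\CC^*)^{r+1}\mid t_0\cdots t_r=1\}$ acts by scaling the $y_i$. It is normalized by $G\times\mathfrak S_{r+1}$, where the symmetric group permutes the $y_i$.

For $r=1$ these varieties are closely related to the Casagrande-Druel varieties of \cite{CD}. Formula \eqref{eq:beta} below is in the spirit of Mallory's reduction \cite{Mal} of their stability to that of a pair on the base.

\begin{proposition}\label{prop:construction}
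There is a boundary $\Delta$, with $\Delta=0$ in case \textup{(b)}, such that the following holds.
\begin{enumerate}
\item $(X,\Delta)$ is a symmetric log Fano pair of dimension $n=r+c$ over $(Y,B,G)$, and it satisfies \eqref{eq:star}.
\item If no non-trivial torus in $\Aut(Y,B)$ preserves $\supp D$, then $T$ is a maximal torus of $\Aut(X,\Delta)$.
\item For every divisorial valuation $v$ on $Y$ and every $\zeta\in N_\QQ$ we have
\begin{equation}\label{eq:beta}
\beta_0(w_{v,\zeta})=A_{Y,B}(v)-\frac r{n+1}\,v(D)-\frac{c+1}{n+1}\,S(v).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The weight decomposition of $\cR$ is
\begin{equation}\label{eq:weights}
\cR=\bigoplus_{a\in\ZZ_{\geq0}^{r+1},\ \min_ia_i=0}Q\cdot y^a.
\end{equation}
Hence $\cR$ is a domain, and $\Spec\cR\to C=\Spec Q$ is flat. The fibers are reduced hypersurfaces and the generic one is smooth, so $\cR$ is normal by Serre's criterion. As $Q_j\neq0$ for all large $j$, the fraction field of $Q$ contains a homogeneous element $t$ of degree one, and $\CC(X)=\CC(Y)(y_1/t,\dots,y_r/t)$. So $T$ acts effectively, with $\CC(X)^T=\CC(Y)$. Moreover $M^{\mathfrak S_{r+1}}=0$.

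The projection $\pi$ to $Y$ is defined on $U=X\setminus V(Q_+)$. Its fibers have dimension $r$, and outside $\supp D$ they are single orbits. The sets $V(Q_+)$ and $V(y_0,\dots,y_r)$ have dimensions $r-1$ and $c-1$, hence codimension at least two. It follows that every invariant prime divisor $F\subset X$ dominates a prime divisor $Z\subset Y$.

Let $q_Z$ be the denominator of $dB_Z$. The map from the punctured cone $C$ to $Y$ has multiplicity $q_Z$ over $Z$, see \cite{Dem}. The map $\Spec\cR\to C$ has reduced fibers. The map $\Spec\cR\dashrightarrow X$ is a $\CC^*$-torsor wherever some $y_i\neq0$. Together these facts give $\mu(F)=q_Z$. We put
\[
\Delta=\sum_F\big(1-q_Z(1-B_Z)\big)\cdot F.
\]
The coefficient of $F$ is $B_Z$ in case (a) and $0$ in case (b).

Let $j$ be sufficiently divisible, $m=jd$, $0\neq g\in Q_j$ and $s=g\otimes\theta^m$. Lemma~\ref{lem:valuations}, applied to the valuations $\ord_F$, gives
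\[
\tfrac1m\divisor(s)=\Delta+\pi^*D_g.
\]
Here $m\pi^*D_g$ is the zero divisor of $g$ as a section of $\mathcal O_X(j)$. So $-(K_X+\Delta)$ is ample, and we obtain a $T$-equivariant identification $R_m=\cR_j$ under which $s$ corresponds to $g$.

Let $w=w_{v,\zeta}$ be non-trivial, and choose $g$ with $v(D_g)=0$. Lemma~\ref{lem:valuations} and \eqref{eq:a} give $A_{X,\Delta}(w)=A_{Y,B}(v)+w(D_s)\geq0$. Equality would mean that $v$ is trivial and that the center of $w$ meets $U$. The center would then be an invariant subvariety dominating $Y$, hence all of $X$, which is absurd. So $(X,\Delta)$ is klt. Since $\cR^T=Q$, its quotient is $(Y,B)$ by Proposition~\ref{prop:quotient}(ii).

By \eqref{eq:weights} every non-empty GIT quotient for a linearization of $L_X$ is $Y$ or a point. Hence $Y$ is the Chow quotient. All $r$-dimensional orbits lie in $U$ for dimension reasons. Every fiber of $\pi$ contains such an orbit, given by $y_1\cdots y_r\neq0$. This proves (i).

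A torus $T'\supset T$ in $\Aut(X,\Delta)$ acts on $U=X^{ss}$ and on $(Y,B)$. It preserves $U^T=V(y_0,\dots,y_r)$, and so it preserves $\pi(U^T)=\supp D$. Under the assumption of (ii) it acts trivially on $Y$. Then its orbits have dimension at most $r$, and $T'=T$.

For (iii) let $v=\ord_Z$, and let $\Omega$ be the body of Section~\ref{sec:comparing}. By symmetry $\xi=0$. We extend $p$ to all homogeneous eigenvectors of $\cR$ of positive degree by passing to powers. For $g\in Q_{j-|a|}$ we have
\[
p(y^ag)=\sum_i\frac{a_i}j\,p(y_i)+\Big(1-\frac{|a|}j\Big)p(g).
\]
By \eqref{eq:weights} the body $\Omega$ is therefore the union of the $r+1$ iterated pyramids
\[
\Omega^{(i)}=\conv\big(\Omega_0\cup\{p(y_k)\mid k\neq i\}\big).
\]
The weights of the $y_k$ sum to zero, and any $r$ of them form a basis of $M$. So these pyramids have disjoint interiors and equal volumes. If $b_0$ is the barycenter of $\Omega_0$, then that of $\Omega^{(i)}$ is $\frac1{n+1}\big((c+1)b_0+\sum_{k\neq i}p(y_k)\big)$. As $\sum_kp(y_k)=(r+1)p(f)$, the barycenter of $\Omega$ is
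\[
\frac{c+1}{n+1}\,b_0+\frac r{n+1}\,p(f).
\]
Now $x_1(b_0)=S(v)$ and $x_1(p(f))=v(D)$, so Lemma~\ref{lem:barycenter} gives \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:main}, (i) implies (ii). Since K\"ahler-Einstein varieties are K-semistable \cite{Ber}, (ii) implies (iii).

Assume that (i) fails. Then there are $D_0\in|L_Y|_\QQ^G$ and a divisorial valuation $v$ with $v(D_0)>A_{Y,B}(v)$. Embed $Y$ into $\PP^k$ by a multiple of $L_Y$. Choose $D_1\in|L_Y|^G_\QQ$ whose support contains the sections by $k+2$ hyperplanes in general position. For small rational $\epsilon>0$ the divisor $D=(1-\epsilon)D_0+\epsilon D_1$ still satisfies $v(D)>A_{Y,B}(v)$. A torus in $\Aut(Y,B)$ which preserves $\supp D$ preserves all its components. So it fixes the $k+2$ hyperplanes and is trivial.

The divisor $D$ is defined by a $G$-semi-invariant section, and a power of it is invariant. Thus we may apply case (b) of Proposition~\ref{prop:construction} whenever $r+1$ is sufficiently divisible. We obtain varieties as in (iii). For $r\to\infty$ the right hand side of \eqref{eq:beta} tends to $A_{Y,B}(v)-v(D)<0$. So for large $r$ they are not K-semistable.
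\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $(X,\Delta)$ be symmetric, with $T$ a maximal torus. If $\beta_0(w_{v,\zeta})=0$ for some divisorial $v$, then $(X,\Delta)$ admits no K\"ahler-Ricci soliton.
\end{lemma}
\begin{proof}
Up to conjugation, the vector field of a soliton is the soliton vector of the maximal torus \cite{BWN}, which is zero by symmetry. So a soliton would be K\"ahler-Einstein, and the pair would be K-polystable \cite{Ber}. By \cite[Theorem~4.1]{BX}, on a K-semistable pair a divisorial valuation with $\beta_0=0$ induces a special test configuration with vanishing Futaki invariant. For $w=w_{v,\zeta}$, suitably scaled, its central fiber $\Proj\operatorname{gr}_wR$ with its boundary would be isomorphic to $(X,\Delta)$.

The torus $T\times\CC^*$ acts on this fiber. By \eqref{eq:affine} its moment polytope is affinely isomorphic to the image of $\Omega$ under $(u,x)\mapsto(u,x_1)$, which has dimension $r+1$. So the action has finite kernel, in contradiction to the maximality of $T$.
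\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take $Y=\PP^c$, $G=1$ and general hyperplanes $H_1,\dots,H_k$ with $k\gg0$. They will be components of $B$, so that $\Aut(Y,B)$ is finite. For any $D\in|L_Y|_\QQ$, case (a) of Proposition~\ref{prop:construction} applies with the given $r$ and a sufficiently divisible $d$. By Lemma~\ref{lem:obstruction} it suffices to find $B$ with the required threshold, together with $D$ and $v$ for which \eqref{eq:beta} vanishes.

For inequality (i) put $e=\frac{n+1}{2n}$. Choose a point $o$ outside the $H_i$ and general hyperplanes $H'_1,\dots,H'_k$ through $o$. For $c=1$ they all equal $o$. Let
\[
B=\frac{\frac32-e}k\sum_iH_i+\frac{c-\frac12}k\sum_iH_i'.
\]
Then $\deg L_Y=e$. We claim that $(Y,B+D')$ is log canonical for every effective $\QQ$-divisor $D'$ of degree $\frac12$. Away from $o$ this holds because all multiplicities are at most $\frac12+O(1/k)<1$. On the blowup of $o$ the exceptional divisor $E$ appears in the crepant pullback with coefficient $\frac12+\operatorname{mult}_oD'\leq1$. The restriction of the strict transform of $B+D'$ to $E$ again has multiplicities at most $\frac12+O(1/k)$. So the claim follows from inversion of adjunction.

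Hence $(Y,B)$ is log Fano and $\glct(Y,B)\geq\frac1{2e}=\frac n{n+1}$. For $v=\ord_E$ and $D=eH_1'$ we have
\[
A_{Y,B}(v)=\tfrac12,\qquad v(D)=e,\qquad S(v)=\tfrac{c}{c+1}\,e.
\]
This shows $\glct(Y,B)=\frac n{n+1}$, and \eqref{eq:beta} equals $\frac12-\frac{r+c}{n+1}e=0$.

For inequality (ii) put $e=\frac{n+1}{2(r+1)}$ and $b=c+\frac12-e>0$. With one more general hyperplane $H$ let
\[
B=\frac12H+\frac bk\sum_iH_i,\qquad k\geq2b.
\]
Again $\deg L_Y=e$. The pair $(Y,2B)$ is log canonical and $\PP^c$ is K-semistable. So every divisorial valuation satisfies
\[
A_{Y,B}(v)\geq\tfrac12A_{Y,0}(v)\geq\frac{c+1}{2e}\,S(v)=\frac{(r+1)(c+1)}{n+1}\,S(v),
\]
where $S$ refers to $L_Y$. For $v=\ord_H$ we have $A_{Y,B}(v)=\frac12$ and $S(v)=\frac e{c+1}$, so equality holds. This gives the required value of $\delta(Y,B)$. With $D=eH$ the expression \eqref{eq:beta} equals $\frac12-\frac{r+1}{n+1}e=0$.
\end{proof}

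\begin{remark}
Suppose that $r$ is odd and $r+1$ divides $c$. In the last construction we may then take $k=2b\geq c+1$, so that all non-zero coefficients of $B$ are $\frac12$. The divisor $(r+1)(B+D)$ is integral, and case (b) applies. For these $r$ and $c$ the constant in Theorem~\ref{thm:main}(ii) is therefore optimal even for $\Delta=0$.
\end{remark}

\section{Examples and counterexamples}

\subsection{Hypersurfaces of bidegree $(1,k)$}
For $l\geq k\geq2$ consider
\[
X=V(x_0y_0^k+\dots+x_ky_k^k)\subset\PP^l\times\PP^k.
\]
This is a $\PP^{l-1}$-bundle over $\PP^k$ with $-K_X=\mathcal O(l,1)$. For $k=l=2$ it is one of the threefolds of \cite{Su}. The diagonal automorphisms preserving $X$ form a torus of dimension $l$, so the complexity is $k-1$.

Up to a monomial factor, every weight space consists of the homogeneous polynomials of some degree in $z_i=x_iy_i^k$. Hence $Y=V(z_0+\dots+z_k)\cong\PP^{k-1}$. By \eqref{eq:B} we have $B=(1-\frac1k)\sum_iH_i$ with $H_i=V(z_i)$, and so $\deg L_Y=\frac1k$. For $D\in|L_Y|_\QQ$ the divisor $B+D$ is a convex combination of the log canonical boundaries $\sum_iH_i$ and $kD$. Thus $\glct(Y,B)\geq1$, and $X$ admits a K\"ahler-Ricci soliton by Theorem~\ref{thm:main}(i).

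For $l>k$ the substitutions $x_j\mapsto x_j+\sum_{i\leq k}a_{ij}x_i$, $j>k$, form a normal unipotent subgroup of $\Aut^\circ(X)$. By Matsushima's theorem the soliton is then not Einstein.

\subsection{Quotients with small log canonical threshold}
Let $2\leq\iota\leq\frac{c+1}4$. Let $Y\to\PP^c$ be the double cover branched along a smooth hypersurface $W$ of degree $2(c+1-\iota)$, with covering group $G$. Then $-K_Y=\iota H$, where $H$ is the pullback of a hyperplane. Let $Z\in|aH|$ be the smooth preimage of a hypersurface of degree $a<\iota$. We consider the blowup $X$ of $Y\times\PP^1$ along $Z\times\{0\}$, with its $\CC^*$-action.

If $E$ is the exceptional divisor and $F$ is a fiber over $\PP^1$, then $-K_X=(\iota-a)H+F+(aH+F-E)$ is ample. An invariant section of $-mK_{Y\times\PP^1}$ vanishes to order $m$ along $Y\times\{0\}$, so it lifts to $X$. Hence the quotient is $(Y,0)$.

We have $\glct_G(Y,0)\leq1/\iota$, so condition (i) of Theorem~\ref{thm:main} fails. On the other hand, let $v$ be a $G$-invariant divisorial valuation on $Y$, with restriction $v'$ to $\PP^c$. Decomposing sections into eigenspaces of $G$ gives $S(v)=\frac\iota{c+1}S(v')$, where $S(v')$ refers to $(\PP^c,0)$. Therefore
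\[
A_{Y,0}(v)=A_{\PP^c,\frac12W}(v')\geq\tfrac12A_{\PP^c,0}(v')\geq\tfrac12S(v')=\frac{c+1}{2\iota}\,S(v).
\]
Thus $\delta_G(Y,0)\geq2>\frac{2(c+1)}{c+2}$, and $X$ admits a K\"ahler-Ricci soliton by Theorem~\ref{thm:main}(ii).

\subsection{Two small counterexamples to the conjecture}
Let $f$ define an irreducible plane sextic with an ordinary point $o$ of multiplicity five. The construction of Section~\ref{sec:construction}, with $Y=\PP^2$, $B=0$ and $r=d=1$, gives the threefold
\[
X=V\big(y_0y_1-f(z_0,z_1,z_2)\big)\subset\PP(3,3,1,1,1).
\]
A torus preserving the sextic fixes the five tangent lines at $o$, hence every line through $o$, hence every point of the curve. So it is trivial, and $T=\CC^*$ is a maximal torus of $\Aut(X)$. For the blowup of $o$, formula \eqref{eq:beta} gives
\[
\beta_0=2-\tfrac14\cdot\tfrac52-\tfrac34\cdot2=-\tfrac18.
\]
So $X$ is not K\"ahler-Einstein, although it is symmetric, satisfies \eqref{eq:star} and has quotient $(\PP^2,0)$.

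If one does not ask for $T$ to be maximal, then even a smooth surface violates the conjecture. Let $X$ be the blowup of $\PP^2$ at $(0:0:1)$, with the action $t.(x:y:z)=(tx:t^{-1}y:z)$. Exchanging $x$ and $y$ shows that $X$ is symmetric. The quotient map $(xy:z^2)$ has multiplicity two along the exceptional curve and along $V(z)$. So the quotient is the K\"ahler-Einstein orbifold $(\PP^1,\frac12\{0\}+\frac12\{\infty\})$, whereas $\Aut(X)$ is not reductive.

\end{document}
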